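\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\ii{\mathrm{i}}
\def\tp{\intercal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the sample covariances of BEKK-ARCH processes: exact rates and non-degenerate limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sample covariance matrix of a stationary BEKK-ARCH process with arbitrary coefficient matrices. Every quadratic form in the process is shown to have either a regularly varying tail or moments of all orders. Each entry of the sample covariance matrix, under its own normalization, is then asymptotically normal or asymptotically close to a non-degenerate stable law. Only the Lyapunov condition for stationarity is assumed. For the Diagonal BEKK-ARCH process we find the rates explicitly and prove that every entry converges in distribution. Off the diagonal, these rates can be polynomially faster than the known ones, and they contain an extra logarithm at a phase transition.
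\end{abstract}

\emph{AMS 2020 subject classifications:} 60F05, 60G70, 60H25, 62M10.

\emph{Keywords and phrases:} Multivariate ARCH, sample covariances, stochastic recurrence equations, regular variation, stable laws.

\section{Introduction}

This paper determines the exact order of the fluctuations of each entry of the sample covariance matrix $\Gamma_n=n^{-1}\sum_{t=1}^nX_tX_t^\tp$ of a BEKK-ARCH process. The model, due to Engle and Kroner (1995), is
\begin{equation}\label{eq:bekk}
X_t=H_t^{1/2}Z_t,\qquad H_t=C+\sum_{i=1}^lA_iX_{t-1}X_{t-1}^\tp A_i^\tp ,
\end{equation}
where the $Z_t$ are i.i.d.\ $N(0,I_d)$, $C$ is positive definite, and $A_1,\dots,A_l$ are real $d\times d$ matrices. Pedersen and Wintenberger (2018), henceforth PW, observed that this Markov chain can be realized as the stochastic recurrence equation (SRE)
\begin{equation}\label{eq:sre}
X_t=M_tX_{t-1}+Q_t,\qquad M_t=\sum_{i=1}^lm_{it}A_i ,
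\end{equation}
where the vectors $G_t=(m_t,C^{-1/2}Q_t)$ are i.i.d.\ standard normal in $\R^{l+d}$. We assume throughout their stationarity condition
\begin{equation}\label{eq:lyap}
\inf_{n\ge1}n^{-1}\E\log\|M_1\cdots M_n\|<0,
\end{equation}
and $(X_t)$ is the stationary solution.

The main theorem of PW, their Theorem 4.2, is a stable limit theorem for $\Gamma_n$. It assumes that $(X_t)$ is vector scaling regularly varying (VSRV), with Pareto marginal tails of indices $\alpha_1,\dots,\alpha_d$. The $(i,j)$ entry is normalized according to $\alpha_{i,j}=\alpha_i\alpha_j/(\alpha_i+\alpha_j)$. The values $\alpha_{i,j}=1,2$ are excluded, and a further variance condition, their (4.1), is required when $1<\alpha_{i,j}<2$. The limit is asserted to be non-degenerate only on the diagonal.

We remove these hypotheses and replace the normalization by the exact one. Firstly, for arbitrary $A_1,\dots,A_l$, the product $X_{t,i}X_{t,j}$ has a regularly varying tail of index
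\[
\kappa_{ij}=\min\{\alpha_i,\alpha_j,\beta_{ij}\}\ \ge\ \alpha_{i,j}
\]
whenever this number is finite. Here $\beta_{ij}$ measures the joint growth of rows $i$ and $j$ of $M_1\cdots M_n$. Secondly, the $(i,j)$ entry of $\Gamma_n$ fluctuates on the scale $n^{1/(\kappa_{ij}\wedge2)-1}$, up to a slowly varying factor. At this scale the whole matrix is tight, and every marginal of every limit is a non-degenerate $(\kappa_{ij}\wedge2)$-stable law. The cases $\kappa_{ij}=1,2$ are included. Thirdly, for the Diagonal BEKK-ARCH process we identify the slowly varying factors and prove convergence of every entry. There $\kappa_{ij}>\alpha_{i,j}$ as soon as $\alpha_i\ne\alpha_j$, so the corresponding limit in PW is zero if $\alpha_{i,j}<2$.

One point is left open. An entry converges in distribution, after rescaling, if $i=j$, if $\kappa_{ij}\ge2$, or if $\alpha_i\wedge\alpha_j<\beta_{ij}$. For the other entries of a general model, we prove approximation by stable laws whose skewness may depend on $n$. Likewise, joint convergence holds in general only along subsequences. Section \ref{sec:concl} explains the obstacle.

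The work that followed PW has concentrated on tails. Mentemeier and Wintenberger (2022) proved that the Diagonal BEKK-ARCH process is VSRV and that coordinates with different indices are asymptotically independent. Damek (2021) extended this to general diagonal SREs, and Damek and Mentemeier (2025) studied their hidden regular variation. Matsui and Pedersen (2022) obtained marginal tails for diagonalizable, certain triangular, and irreducible BEKK models. Logarithmic factors like ours appear for triangular SREs in Damek and Zienkiewicz (2018). Stable limits for sums of an SRE are known for similarities (Buraczewski et al., 2010) and under irreducibility (Damek et al., 2013; Gao et al., 2015). The SRE satisfied by a quadratic form is block triangular and may be singular, so those results do not apply to it. The limit theorems of Davis and Mikosch (1998) and Bartkiewicz et al.\ (2011) take regular variation as a hypothesis and allow degenerate limits.

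Section \ref{sec:tails} treats the tails of quadratic forms. Section \ref{sec:cov} contains the limit theorem for sample covariances. Section \ref{sec:diag} is devoted to the Diagonal BEKK-ARCH process, and Section \ref{sec:concl} concludes.

Notation: We write $\Pi_k=M_1\cdots M_k$, $\Pi_0=I_d$ and $\F_t=\sigma(G_u:u\le t)$. A variable without a time index has the stationary law. The chain started at $X_0=x$ is $(X^x_u)$. The constants $c,\delta>0$, $K<\infty$ and $\rho\in(0,1)$ may change from line to line, and $f\asymp g$ means $cg\le f\le Kg$. Convergence of measures on a Euclidean space with the origin removed is tested on bounded continuous functions vanishing near the origin. For Karamata's theorem and Potter's bounds, see Bingham et al.\ (1987).

\section{Tails of quadratic forms}\label{sec:tails}

\subsection{The tail index}

Let $B\ne0$ be a symmetric matrix and $q(x)=x^\tp Bx$. Define
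\begin{align*}
\alpha(q)&=\sup\Big\{s>0:\sum_k\E\|B\Pi_k\|^s<\infty\Big\},\\
\beta(q)&=\sup\Big\{s>0:\sum_k\E\|\Pi_k^\tp B\Pi_k\|^s<\infty\Big\},
\end{align*}
and $\kappa=\kappa(q)=\alpha(q)\wedge\beta(q)$. By \eqref{eq:lyap}, $\E\|\Pi_k\|^s<1$ for some $k$ and some small $s>0$. By submultiplicativity $\E\|\Pi_k\|^s\le K\rho^k$ for all $k$, and so $\kappa\in(0,\infty]$.

\begin{thm}\label{thm:rv}
If $\kappa<\infty$, then $t\mapsto\P(|q(X)|>t)$ is regularly varying with index $-\kappa$. If $\kappa=\infty$, then $q(X)$ has moments of all orders.
\end{thm}

\begin{example}[\textbf{Products of coordinates}]
Let $q(x)=x_ix_j$. Since $\|uv^\tp+vu^\tp\|\asymp|u||v|$, we have $\alpha(q)=\alpha_i\wedge\alpha_j$ and $\beta(q)=\beta_{ij}$, where
\begin{align*}
\alpha_i&=\sup\Big\{s>0:\sum_k\E|e_i^\tp\Pi_k|^s<\infty\Big\},\\
\beta_{ij}&=\sup\Big\{s>0:\sum_k\E\big(|e_i^\tp\Pi_k|\,|e_j^\tp\Pi_k|\big)^s<\infty\Big\}.
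\end{align*}
In particular $\kappa_{ii}=\alpha_i/2$, so $\alpha_i$ is the tail index of the $i$th coordinate. H\"older's inequality gives $\kappa_{ij}\ge\alpha_{i,j}$. $\square$
\end{example}

\begin{example}[\textbf{Diagonal BEKK-ARCH}]\label{ex:diag}
Let $l=1$, and let $A=A_1$ be diagonal with non-zero diagonal entries. With $m\sim N(0,1)$, the indices are the positive roots of
\[
\E|A_{ii}m|^{\alpha_i}=1,\qquad \E|A_{ii}A_{jj}m^2|^{\beta_{ij}}=1 .
\]
If $|A_{ii}|\ne|A_{jj}|$, then $|m|^{\alpha_i}$ and $|m|^{\alpha_j}$ are not proportional. H\"older's inequality is then strict, and $\kappa_{ij}>\alpha_{i,j}$. $\square$
\end{example}

The next two subsections prove Theorem \ref{thm:rv}.

\subsection{A recurrence equation for quadratic forms}

For a polynomial $P$ in independent standard normal variables, with vector or matrix coefficients, let $[P]$ be the sum of the norms of its coefficients.

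\begin{lem}\label{lem:poly}
Fix the number of variables, the degree, and the dimension of the coefficients. Then $\P(|P|\ge c[P])\ge c$, and $\E|P|^s\asymp[P]^s$ for each $s>0$.
\end{lem}

\begin{proof}
On this finite-dimensional space, the $L^2$ and $L^4$ norms are equivalent to $[\,\cdot\,]$. The Paley--Zygmund inequality gives the first claim, and with it the lower moment bound. The upper bound is immediate.
\end{proof}

Let $\mathbb M$ be the linear span of $A_1,\dots,A_l$, and let $\mathbb S$ be the set of products of one or more elements of $\mathbb M$. Put
\[
\mathcal P_2=\mathrm{span}\{x\mapsto q(\Pi x):\Pi\in\mathbb S\},\qquad
\mathcal P_1=\mathrm{span}\{x\mapsto y^\tp B\Pi x:\Pi\in\mathbb S,\ y\in\R^d\}.
\]
Let $w^{(g)}(x)$ list a basis of $\mathcal P_g$, $g=1,2$. Put $w=(w^{(2)},w^{(1)})$, $W_t=w(X_t)$ and $F(t)=\P(|W|>t)$. For $\Pi\in\mathbb S\cup\{I_d\}$, the relation $w^{(g)}(\Pi x)=T^{(g)}(\Pi)w^{(g)}(x)$ defines a matrix $T^{(g)}(\Pi)$. The map $T^{(g)}$ is multiplicative, and on $\mathbb M$ it is a homogeneous polynomial of degree $g$. Expanding $q(\Pi(Mx+y))$ gives
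\begin{equation}\label{eq:lift}
W_t=T_tW_{t-1}+w(Q_t),\qquad
T_t=\begin{pmatrix}T^{(2)}(M_t)&L(M_t,Q_t)\\0&T^{(1)}(M_t)\end{pmatrix},
\end{equation}
with $L$ bilinear. In the same way,
\begin{equation}\label{eq:qlin}
q(X_t)=f(G_t)W_{t-1}+q(Q_t)
\end{equation}
for a row vector $f$ of polynomials.

Choose $N$ so that products of length at most $N$ already span $\mathcal P_1$ and $\mathcal P_2$. Regard $q(X_u^x)$ as a polynomial in $G_1,\dots,G_u$. Its part free of the $Q$'s is $q(M_u\cdots M_1x)$. Its part linear in $Q_u$ and free of the other $Q$'s is $2Q_u^\tp BM_u\cdots M_1x$. For $1\le u\le N$, the coefficients of these parts span $\mathcal P_2$ and $\mathcal P_1$ as functions of $x$. Hence
\begin{equation}\label{eq:obs}
|w(x)|\le K\sum_{u=1}^N[q(X_u^x)] .
\end{equation}
Lemma \ref{lem:poly} and stationarity now give
\begin{equation}\label{eq:compare}
F(t)\le K\,\P(|q(X)|>ct).
\end{equation}

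The same spanning property and Lemma \ref{lem:poly} show that
\[
\E\|T^{(2)}(\Pi_k)\|^s\asymp\sum_{u=1}^N\E\|\Pi_{k+u}^\tp B\Pi_{k+u}\|^s,\qquad
\E\|T^{(1)}(\Pi_k)\|^s\asymp\sum_{u=1}^N\E\|B\Pi_{k+u}\|^s .
\]
Put $s_1=\alpha(q)$ and $s_2=\beta(q)$. By submultiplicativity and Jensen's inequality, $\E\|T^{(g)}(\Pi_k)\|^s$ decays geometrically if $s<s_g$, and it does not tend to zero if $s>s_g$.

Consider products of i.i.d.\ block triangular matrices having all moments. If the $s$th moments of the products of the diagonal blocks decay geometrically, so do those of the full products. Indeed, each block of the full product is a sum of polynomially many terms, each with a bounded number of off-diagonal factors. Thus, for $s<\kappa$, we have $\E\|T_1\cdots T_k\|^s\le K\rho^k$ and $\E|W|^s<\infty$. By \eqref{eq:lift} and \eqref{eq:qlin},
\begin{equation}\label{eq:drift}
\E\big[|W_u|^s+|q(X_u)|^s\mid\F_0\big]\le K\rho^u|W_0|^s+K,\qquad u\ge1,\ s<\kappa .
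\end{equation}
This proves Theorem \ref{thm:rv} when $\kappa=\infty$.

For the rest of this section, realize $X$ as $\sum_{k\ge0}\Pi_kQ_{k+1}$. Multiplying out the triangular matrices gives
\begin{equation}\label{eq:series}
W=\sum_{k'\ge0}T_1\cdots T_{k'}w(Q_{k'+1})=\sum_{0\le k\le k'}\zeta_{k,k'} .
\end{equation}
Here $\zeta_{k,k'}$ collects the part of the $k'$th summand that is homogeneous of degree two in each of $m_1,\dots,m_k$ and of degree one in each of $m_{k+1},\dots,m_{k'}$. By independence, for every $s>0$,
\begin{equation}\label{eq:zeta}
\E|\zeta_{k,k'}|^s\le K\,r_2(k)\,r_1((k'-k-1)_+),
\end{equation}
where $r_g(0)=1$ and $r_g(k)=\E\|T^{(g)}(\Pi_k)\|^s$ for $k\ge1$. The right-hand side is at most $K^{k'+1}$ for every $s$, and at most $K\rho^{k'}$ when $s<\kappa$.

\begin{lem}\label{lem:log}
If $\kappa=s_g<\infty$, then
\begin{equation}\label{eq:lower}
F(t)\ge c\,\P\Big(\sup_k\|T^{(g)}(\Pi_k)\|>Kt\Big),
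\end{equation}
and $F(t)=t^{-\kappa+o(1)}$.
\end{lem}

\begin{proof}
Condition on all the $M$'s, and let $k$ be the first index with $\|T^{(g)}(\Pi_k)\|>Kt$, if there is one. Condition also on all the $Q$'s except $Q_{k+1}$. Then $w^{(g)}(X)$ is a polynomial in $Q_{k+1}$ with top-degree part $T^{(g)}(\Pi_k)w^{(g)}(Q_{k+1})$. The components of $w^{(g)}$ are linearly independent, so Lemma \ref{lem:poly} gives \eqref{eq:lower}.

The upper bound on $F$ follows from the moments of $W$. For the lower bound we use the quasi-multiplicativity of irreducible families, in the spirit of Feng (2009). Put the matrices $T^{(g)}(M)$, $M\in\mathbb M$, in block triangular form with irreducible diagonal blocks. For such a block $\Theta$, let $\bar F(x)=\sup_{k\ge0}\P(\|\Theta(\Pi_k)\|>x)$.

Fix $s>s'>\kappa$. If $x^s\bar F(x)$ is bounded, then $\|\Theta(\Pi_k)\|^{s'}$ is uniformly integrable. It tends to zero in probability, so its mean tends to zero, and does so geometrically. This cannot happen for every block, because $s'>s_g$. We may therefore fix a block for which $x^s\bar F(x)$ is unbounded.

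By irreducibility, for any unit vectors $u,v$ there is a $j$ between $0$ and the dimension of the block such that $u^\tp\Theta(\Pi_j)v$ is a non-zero polynomial. By compactness, $\max_j[u^\tp\Theta(\Pi_j)v]\ge c$ uniformly in $u,v$. Insert $j$ independent factors between two independent products, and take for $u,v$ leading singular vectors of these two products. Lemma \ref{lem:poly} yields a constant $c\in(0,1]$ such that
\[
\bar F(cxy)\ge c\,\bar F(x)\bar F(y),\qquad x,y>0 .
\]
So $\tilde F(x)=c\bar F(x/c)$ is supermultiplicative and non-increasing. There is an $x_0>1$ with $\tilde F(x_0)\ge x_0^{-s}$, and hence $\tilde F(x)\ge(x_0x)^{-s}$ for all $x\ge1$. Now \eqref{eq:lower} gives $F(t)\ge ct^{-s}$ for large $t$.
\end{proof}

\subsection{Regular variation}

Consider forms $q_1,\dots,q_p$ with finite indices $\kappa_i$, and let $W^{[i]}$ and $F_i$ be the associated vectors and tails. Given functions $a_i(t)=t^{1/\kappa_i+o(1)}$, put $\bar W(t)=(W^{[i]}/a_i(t))_{i\le p}$. For $\lambda>0$, write $\lambda^{1/\kappa}\odot z=(\lambda^{1/\kappa_i}z_i)_{i\le p}$.

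The idea of the next result is to rescale the $m_u$ slightly over a stretch of length of order $\log t$. The difficulty is that the terms in \eqref{eq:series} have two different degrees of homogeneity. We read off the relevant degree from the sizes of the $m_u$ on neighboring stretches.

\begin{prop}\label{prop:scale}
Let $\lambda,\varepsilon>0$, let $A$ be a Borel set bounded away from zero, and let $A^\varepsilon$ be its $\varepsilon$-neighborhood. There is a $\delta>0$ such that, as $t\to\infty$,
\[
\P\big(\lambda^{1/\kappa}\odot\bar W(t)\in A\big)\le(\lambda+\varepsilon)\,\P\big(\bar W(t)\in A^\varepsilon\big)+O(t^{-1-\delta}).
\]
\end{prop}

\begin{proof}
Let $R_u=|m_u|$. These variables are i.i.d., with density proportional to $r^{l-1}e^{-r^2/2}$. They are independent of the directions $m_u/R_u$ and of the $Q$'s. Put $h=\lfloor\gamma\log t\rfloor$, with $\gamma>0$ small, and define six blocks $I_j=\{(j-1)h+1,\dots,jh\}$, $1\le j\le6$. For $s$ in the finite set $\{\kappa_i,2\kappa_i:i\le p\}$, say that $I_j$ has \emph{type} $s$ if
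\[
\Big|h^{-1}\sum_{u\in I_j}R_u^2-l-s\Big|<\eta .
\]
We take $\eta$ so small that a block has at most one type. A term $\zeta_{k,k'}$ of $W^{[i]}$ is called \emph{regular} if $k'\ge6h$, every block contained in $[1,k]$ has type $2\kappa_i$, and every block contained in $[k+1,k']$ has type $\kappa_i$.

\emph{Step 1: irregular terms are negligible.} Let $\mathcal E$ be the sum of $|\zeta_{k,k'}|/a_i(t)$ over all $i$ and all irregular terms. We claim that
\begin{equation}\label{eq:irr}
\P(\mathcal E>t^{-\delta})=O(t^{-1-\delta}).
\end{equation}
Fix $i$. By \eqref{eq:zeta}, the sum of the $|\zeta_{k,k'}|$ with $k'<6h$ has moment of order $2\kappa_i$ at most $K^h$. This is at most $t^{1/2}$ if $\gamma$ is small. By Markov's inequality, this sum exceeds $a_i(t)t^{-\delta}$ with probability at most $t^{-3/2+2\kappa_i\delta+o(1)}$.

Now let $k'\ge6h$, and let $I_j$ be a block on which $\zeta_{k,k'}$ has constant degree $g$. Weighting by $\prod_{u\in I_j}R_u^{gs}$ turns $\sum_{u\in I_j}R_u^2$ into a $\chi^2$ variable with $h(l+gs)$ degrees of freedom. So, for $\kappa_i-\eta/4<s<\kappa_i$, Chernoff's bound gives
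\[
\E\big[|\zeta_{k,k'}|^s;\ I_j\text{ does not have type }g\kappa_i\big]\le2e^{-ch}\,\E|\zeta_{k,k'}|^s ,
\]
where $c$ does not depend on $s$. Use \eqref{eq:zeta}, with Minkowski's inequality if $s\ge1$ and subadditivity if $s<1$. The sum of the norms of the irregular terms with $k'\ge6h$ then has $s$th moment at most $K_se^{-ch}$. It exceeds $a_i(t)t^{-\delta}$ with probability at most $t^{-s/\kappa_i-c\gamma+s\delta+o(1)}$. Choosing first $s$ close to $\kappa_i$, and then $\delta$ small, proves \eqref{eq:irr}.

\emph{Step 2: choice of a block.} If $I_1$ and $I_3$ have a common type $s$, put $J=2$. Otherwise, if $I_4$ and $I_6$ have a common type $s$, put $J=5$. In all other cases $J$ is undefined. The pair $(J,s)$ does not depend on the $R_u$ in $I_2\cup I_5$.

Suppose that a term $\zeta_{k,k'}$ of $W^{[i]}$ is regular. We claim that $J$ is defined, that $I_J$ has type $s$, and that the term has degree $s/\kappa_i$ throughout $I_J$. If $k\ge3h$, this holds with $J=2$ and $s=2\kappa_i$. If $k<3h$, then $I_4,I_5,I_6$ have type $\kappa_i$. So $J$ is defined, and the claim holds if $J=5$. If $J=2$, the range $h\le k\le2h$ is impossible, since $I_1$ and $I_3$ would have different types. For $k<h$, the blocks $I_2,I_3$ have degree one and type $\kappa_i=s$. For $k>2h$, the blocks $I_1,I_2$ have degree two and type $2\kappa_i=s$. This proves the claim.

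When $J$ is defined, let $\tilde W$ be the sum of those normalized terms that would be regular if $I_J$ had type $s$, the other blocks being unchanged. Otherwise put $\tilde W=0$. The selection of terms does not involve the $R_u$ in $I_J$. Let $y=s^{-1}\log\lambda$. By the claim, multiplying every $R_u$, $u\in I_J$, by $e^{y/h}$ changes $\tilde W$ into $\lambda^{1/\kappa}\odot\tilde W$.

Let $E$ be the event that $J$ is defined and $I_J$ has type $s$. On $E$, $\tilde W$ is the sum of all regular terms. Off $E$ there are no regular terms. Hence $|\bar W(t)-\tilde W|\le\mathcal E$ always, and $|\bar W(t)|\le\mathcal E$ off $E$.

\emph{Step 3: change of variables.} Condition on everything except $(R_u)_{u\in I_J}$. The density of the rescaled vector divided by the original density, evaluated at $(e^{y/h}R_u)_{u\in I_J}$, equals
\[
\exp\Big\{-ly+\tfrac12(e^{2y/h}-1)\sum_{u\in I_J}R_u^2\Big\}.
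\]
On $E$ this is at most $\exp\{sy+\eta|y|+O(1/h)\}$. Since $e^{sy}=\lambda$, it is at most $\lambda+\varepsilon$ if $\eta$ was chosen small and $t$ is large. Therefore
\[
\P\big(\lambda^{1/\kappa}\odot\tilde W\in A^{\varepsilon/2},\,E\big)\le(\lambda+\varepsilon)\,\P\big(\tilde W\in A^{\varepsilon/2}\big).
\]
Together with \eqref{eq:irr} and the last sentence of Step 2, this proves the proposition.
\end{proof}

\begin{prop}\label{prop:tailm}
\emph{(a)} Each $F_i$ is regularly varying with index $-\kappa_i$.

\emph{(b)} Suppose that $tF_i(a_i(t))\le K$ for all $i$. Then every sequence $t\to\infty$ has a subsequence along which $t\P(\bar W(t)\in\cdot)$ converges. Each limit $\nu$, called a \emph{tail measure}, satisfies $\nu(\lambda^{1/\kappa}\odot A)=\lambda^{-1}\nu(A)$.

\emph{(c)} If $p=1$ and $\alpha(q)<\beta(q)$, then every tail measure is symmetric.
\end{prop}

\begin{proof}
(a) Apply Proposition \ref{prop:scale} with $p=1$, $a(t)=t^{1/\kappa}$ and $A=\{|z|>1\}$. By Lemma \ref{lem:log}, the error term is $o(F(a(t)))$. Letting $\varepsilon\to0$, we obtain $\limsup_{x\to\infty} F(bx)/F(x)\le b^{-\kappa}$ for every $b>0$. Applying this also to $1/b$ gives the limit.

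(b) Relative compactness follows from (a). Proposition \ref{prop:scale} gives $\nu(\lambda^{-1/\kappa}\odot A)\le\lambda\nu(A)$ for closed sets $A$ bounded away from zero, and hence for all Borel sets. Applying this also to $1/\lambda$ gives equality.

(c) As $\kappa<\beta(q)$, we have $r_2(k)\le K\rho^k$ in \eqref{eq:zeta}, uniformly for $\kappa/2\le s\le\kappa$. The argument of Step 1 then shows that the terms with $k\ge h$ or $k'<6h$ are negligible in the sense of \eqref{eq:irr}. All remaining terms change sign when $m_h$ is replaced by $-m_h$.
\end{proof}

We shall use Breiman's lemma in the following form, which follows from Potter's bounds and dominated convergence. Suppose that each $W^{[i]}$ is multiplied by a random matrix $\Lambda^{[i]}$ and shifted by a random vector. Assume that these have all moments and that $\Lambda=\mathrm{diag}(\Lambda^{[i]})$ is independent of $X$. Then the limit in (b) becomes $\E[\nu\circ\Lambda^{-1}]$, restricted to the complement of the origin. In particular, \eqref{eq:lift} gives the invariance relation
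\begin{equation}\label{eq:inv}
\nu=\E[\nu\circ T_1^{-1}].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
Let $\kappa<\infty$, and let $a(t)$ be an asymptotic inverse of $1/F$. By \eqref{eq:qlin} and Breiman's lemma, along any sequence defining a tail measure we have $t\P(|q(X)|>ba(t))\to c\,b^{-\kappa}$ for all $b>0$. The constant $c$ is positive by \eqref{eq:compare}. It cancels in ratios, which proves regular variation. It also follows that $\P(|q(X)|>t)\asymp F(t)$.
\end{proof}

\section{Sample covariances}\label{sec:cov}

We first define the norming constants for a form $q$. If $\kappa<2$, choose $a_n$ such that $n\P(|q(X)|>a_n)\to1$.

If $\kappa\ge2$, we use a martingale approximation as in Gordin (1969); see also Pedersen and Rahbek (2014). The series $\tilde B=\sum_{k\ge0}\E[\Pi_k^\tp B\Pi_k]$ converges, and $\tilde B-\E[M^\tp\tilde BM]=B$. With $\tilde q(x)=x^\tp\tilde Bx$, the variables
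\[
D_t=\tilde q(X_t)-\tr(\tilde BH_t)=\tilde q(X_t)-\tilde q(X_{t-1})+q(X_{t-1})-\tr(\tilde BC)
\]
are martingale differences, and
\begin{equation}\label{eq:mart}
\sum_{t=1}^n\big(q(X_t)-\E q(X)\big)=\sum_{t=1}^nD_t+O_\P(1).
\end{equation}
The two relations between $B$ and $\tilde B$ show that $q$ and $\tilde q$ generate the same spaces $\mathcal P_1,\mathcal P_2$. So $D_t$ is a polynomial in $G_t$ with coefficients affine in $W_{t-1}$, and \eqref{eq:drift} holds with $D_u$ in place of $q(X_u)$. The conditional variance of $D_t$ is $2\tr((\tilde BH_t)^2)>0$. Hence $0<\E D^2<\infty$ if $\kappa>2$.

If $\kappa=2$, then $\P(|D|>x)\asymp F(x)$. The upper bound follows from Breiman's lemma. For the lower bound, note that every monomial of $\tilde q(X_u^x)$ contains a variable of $G_u$, while $\tr(\tilde BH_u)$ contains none. So \eqref{eq:obs} and \eqref{eq:compare} hold for $D$ as well. By Karamata's theorem, $x^2F(x)=o(\E[D^2;|D|\le x])$, and this truncated moment is slowly varying.

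For $\kappa\ge2$ we choose $a_n$ such that $n\E[D^2;|D|\le a_n]\sim a_n^2$. Then $a_n\ge c\sqrt n$, and
\begin{equation}\label{eq:small}
\E\big[|V/a_n|^3\wedge|V/a_n|^{3/2}\big]=o(1/n)\qquad\text{for }V=W\text{ and }V=D .
\end{equation}
This follows from Karamata's theorem if $\kappa=2$, and from dominated convergence if $\kappa>2$.

In every case, $(a_n)$ is regularly varying with index $1/(\kappa\wedge2)$. Let $\tau(v)$ be $0$, $(v\wedge1)\vee(-1)$ or $v$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$, and put $b_n=a_n\E\tau(q(X)/a_n)$. Thus $b_n=0$ for $\kappa<1$ and $b_n=\E q(X)$ for $\kappa>1$. Finally, let $\Phi_{\kappa,\chi}$ be the standard $\kappa$-stable distribution function with skewness $\chi\in[-1,1]$.

\begin{thm}\label{thm:main}
Let $(X_t)$ satisfy \eqref{eq:bekk} and \eqref{eq:lyap}. Let $q_1,\dots,q_p$ be non-zero quadratic forms, and put
\[
S_n=\Big(a_{n,i}^{-1}\sum_{t=1}^n\big(q_i(X_t)-b_{n,i}\big)\Big)_{i\le p}.
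\]

\emph{(a)} The sequence $(S_n)$ is tight. In every limit law, the coordinates with $\kappa_i\ge2$ form a Gaussian vector with standard normal marginals, independent of the other coordinates. These others form an operator-stable vector with exponent $\mathrm{diag}(1/\kappa_i)$, and each of them is a non-degenerate $\kappa_i$-stable variable.

\emph{(b)} For a single form $q$ with $\kappa<2$, there are $a_n^*\asymp a_n$, $b_n^*\in\R$ and $\chi_n\in[-1,1]$ such that
\[
\sup_x\Big|\P\Big(\frac1{a_n^*}\sum_{t=1}^n\big(q(X_t)-b_n^*\big)\le x\Big)-\Phi_{\kappa,\chi_n}(x)\Big|\to0 .
\]
One can take $b_n^*=b_n$ if $\kappa\ne1$. One can take $\chi_n=1$ if $q$ is positive semidefinite, and $\chi_n=0$ if $\alpha(q)<\beta(q)$.

\emph{(c)} Suppose that no $\kappa_i$ equals $2$, and that for each $J\ge1$ the measures
\begin{equation}\label{eq:muJ}
n\,\P\big((q_i(X_t)/a_{n,i})_{\kappa_i<2,\ 1\le t\le J}\in\cdot\big)
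\end{equation}
converge. Then $S_n$ converges in distribution.
\end{thm}

The sample covariance matrix corresponds to the forms $x_ix_j$, $i\le j$. The proof identifies the limit through differences of characteristic functions, following Jakubowski (1993) and Bartkiewicz et al.\ (2011). The recursion in Step 2 is related to the method of Tikhomirov (1980), and \eqref{eq:drift} is used as in Mikosch and Wintenberger (2013).

\begin{proof}
Given everything except $Q_u$, the vectors $X_u^x$ and $X_u^y$ are Gaussian with covariance $C$. Their laws are therefore within total variation distance $\E[1\wedge K|\Pi_u(x-y)|]$. Taking a small moment shows that $(X_t)$ is $\beta$-mixing at a geometric rate.

Fix $\theta\in\R^p$. All estimates below are uniform for $\theta$ in bounded sets. Put
\[
Y_t'=\sum_{\kappa_i<2}\frac{\theta_iq_i(X_t)}{a_{n,i}},\qquad
Y_t''=\sum_{\kappa_i\ge2}\frac{\theta_iD_{t,i}}{a_{n,i}},\qquad
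e_n=\sum_{\kappa_i<2}\frac{\theta_ib_{n,i}}{a_{n,i}},
\]
and $Y_t=Y_t'+Y_t''$. Write $Y_{u:v}=Y_u+\dots+Y_v$ and $\varphi_j=\E e^{\ii Y_{1:j}}$, with $\varphi_0=1$. By \eqref{eq:mart},
\[
\E e^{\ii\theta^\tp S_n}=\varphi_ne^{-\ii ne_n}+o(1).
\]

\emph{Step 1: dependence estimates.} Let $\psi_1(y)=|y|\wedge1$ and $\psi_2(y)=y^2\wedge|y|$. Karamata's theorem and \eqref{eq:small} give
\[
\E\psi_1(Y_0)^2\le K/n,\qquad \E\psi_2(Y_0'')\le K/n .
\]

Consider a form with $\kappa<2$, and choose $s$ with $\kappa/2<s<\kappa\wedge1$. Then $a_n^{-s}\le Kn^{-1/2-\delta}$. It follows that $\E\psi_1(Y_0')\le Kn^{-1/2-\delta}$. Also, by \eqref{eq:drift},
\[
\E[\psi_1(q(X_u)/a_n)\mid\F_0]\le\big(1\wedge K\rho^u|W_0/a_n|^s\big)+Kn^{-1/2-\delta}.
\]
Since $2s>\kappa$, Karamata's theorem and Potter's bounds show that the first term has $L^2$ norm at most $K\rho^un^{-1/2}$, with a new $\rho$. The Cauchy--Schwarz inequality gives
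\begin{equation}\label{eq:dep1}
\E[\psi_1(Y_0)\psi_1(Y_u')]\le K\rho^u/n+Kn^{-1-\delta},\qquad u\ge1 .
\end{equation}

For a form with $\kappa\ge2$, use $\psi_2(y)\le|y|^{3/2}$ and \eqref{eq:drift} to obtain
\[
\E[\psi_2(D_u/a_n)\mid\F_0]\le K\rho^u|W_0/a_n|^{3/2}+Kn^{-3/4}.
\]
Split according to whether $|W_0|>a_n$. The Cauchy--Schwarz inequality and \eqref{eq:small} give $\E[\psi_1(Y_0)|W_0/a_n|^{3/2}]=o(1/n)$. Hence, uniformly in $u\ge1$,
\begin{equation}\label{eq:dep2}
\E[\psi_1(Y_0)\psi_2(Y_u'')]\le o(1)\,\rho^u/n+Kn^{-5/4}.
\end{equation}

Let $\xi_t=e^{\ii Y_t}-1-\ii Y_t''$. Then $|\xi_t|\le2\psi_1(Y_t')+2\psi_2(Y_t'')$, and so
\begin{equation}\label{eq:xi}
\E|\xi_0|\le Kn^{-1/2-\delta},\qquad \E[\psi_1(Y_{-u})|\xi_0|]\le K\rho^u/n+Kn^{-1-\delta}.
\end{equation}

\emph{Step 2: a recursion for $\varphi_j$.} By the martingale property of $Y''$ and stationarity,
\[
\Delta_j:=\varphi_{j+1}-\varphi_j=\E\big[\xi_0e^{\ii Y_{-j:-1}}\big].
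\]
So \eqref{eq:xi} gives $|\Delta_j|\le Kn^{-1/2-\delta}$ and $|\Delta_j-\Delta_{j-1}|\le K\rho^j/n+Kn^{-1-\delta}$. With $r=\lfloor\log^2n\rfloor$, it follows that
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}n|\Delta_r-\Delta_J|\le K\rho^J\qquad\text{for each fixed }J\ge0 .
\end{equation}

Let $j>2r$. In the formula for $\Delta_j$, remove $Y_{-2r:-r-1}$ from the exponent. By \eqref{eq:xi}, this costs $O(n^{-1-\delta})$, after decreasing $\delta$. What remains is the mean of the product of $\xi_0e^{\ii Y_{-r:-1}}$ and $e^{\ii Y_{-j:-2r-1}}$. These factors depend on values of the chain at least $r$ steps apart. The first is bounded in $L^{3/2}$ and the second has modulus one. By the covariance inequality for mixing sequences, their covariance is $O(\rho^r)=O(n^{-2})$. Therefore
\[
\Delta_j=\Delta_r\varphi_{j-2r}+O(n^{-1-\delta}).
\]
As $|\varphi_j-\varphi_{j-2r}|\le Krn^{-1/2-\delta}$, we obtain
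\[
\varphi_{j+1}=(1+\Delta_r)\varphi_j+O(n^{-1-\delta}),\qquad j>2r .
\]
Moreover $|1+\Delta_r|\le|\varphi_1|+K/n\le1+K/n$, $\varphi_{2r+1}\to1$ and $n|\Delta_r|^2\to0$. Iteration gives
\begin{equation}\label{eq:phin}
\varphi_n=e^{n\Delta_r}+o(1).
\end{equation}

\emph{Step 3: the limits.} Let $\mathcal A$ be the event that $|D_{0,i}|\le a_{n,i}$ for all $i$ with $\kappa_i\ge2$. Given any subsequence, pass to a further one with two properties. The forms with $\kappa_i<2$ have a joint tail measure along it, and the matrices
\[
\Sigma_n=\big(n\E[D_{0,i}D_{0,j};\mathcal A]/(a_{n,i}a_{n,j})\big)_{\kappa_i,\kappa_j\ge2}
\]
converge to some $\Sigma$. By \eqref{eq:small}, $\Sigma$ has unit diagonal. We regard it as a $p\times p$ matrix, padded with zeros.

Fix $J$. By \eqref{eq:lift}, \eqref{eq:qlin} and Breiman's lemma, the measures \eqref{eq:muJ} converge to a limit $\mu_J$ that is homogeneous as in Proposition \ref{prop:tailm}. Writing $v_t$ for the vector of coordinates at time $t$, we get
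\[
n\big(\E e^{\ii Y'_{1:J}}-1-\ii Je_n\big)\to\Psi_J(\theta):=\int\Big(e^{\ii\sum_t\theta^\tp v_t}-1-\ii\sum_{t,i}\theta_i\tau_i(v_{t,i})\Big)\mu_J(dv).
\]
Indeed, the integrand is bounded by a constant times a sum of terms $|v_{t,i}|\wedge1$, $v_{t,i}^2\wedge1$ or $v_{t,i}^2\wedge|v_{t,i}|$, according as $\kappa_i<1$, $\kappa_i=1$ or $\kappa_i>1$. Karamata's theorem controls these terms near zero and near infinity. The function $\Psi_J$ is continuous, and by homogeneity
\begin{equation}\label{eq:opst}
\lambda\Psi_J(\theta)=\Psi_J(\lambda^{1/\kappa}\odot\theta)+\ii\theta^\tp c_J(\lambda).
\end{equation}
The real vector $c_J(\lambda)$ vanishes in the coordinates with $\kappa_i\ne1$.

For the martingale part, use first telescoping and \eqref{eq:dep2}, with $Y''$ in place of $Y$, and then Taylor's formula and \eqref{eq:small}. This gives
\[
n\big(\E e^{\ii Y''_{1:J}}-1\big)=Jn\,\E\big[e^{\ii Y_0''}-1-\ii Y_0''\big]+o(1)\to-\tfrac J2\theta^\tp\Sigma\theta .
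\]
To separate the two parts, choose $s\in(1,2)$ larger than every $\kappa_i<2$, and let $s'>2$ be its conjugate exponent. Then $\E\psi_1(Y_0')^s\le K/n$. Interpolation with \eqref{eq:small} gives $\E\psi_1(Y_0'')^{s'}=o(1/n)$. By H\"older's inequality,
\[
\E\big|(e^{\ii Y'_{1:J}}-1)(e^{\ii Y''_{1:J}}-1)\big|=o(1/n).
\]
Consequently $n(\Delta_J-\ii e_n)\to\Psi_{J+1}(\theta)-\Psi_J(\theta)-\frac12\theta^\tp\Sigma\theta$.

By \eqref{eq:cauchy}, $\Psi_{J+1}-\Psi_J$ converges locally uniformly to a continuous function $\Psi$. By \eqref{eq:phin},
\[
\E e^{\ii\theta^\tp S_n}\to\exp\{\Psi(\theta)-\tfrac12\theta^\tp\Sigma\theta\}.
\]
Since $\Psi=\lim_J\Psi_J/J$, it inherits a relation of the form \eqref{eq:opst}. This proves (a), apart from non-degeneracy. It also proves (c), because $\Sigma_n$ converges when no $\kappa_i$ equals $2$.

\emph{Step 4: non-degeneracy.} Consider one form with $\kappa<2$. Let $N$ be as in \eqref{eq:obs}, and let $U_n$ count the times $t\in[0,n-N-1]$ with $|W_t|>a_n$. Then $\E U_n\asymp1$. For $s<\kappa$, \eqref{eq:drift} and Karamata's theorem give
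\[
\P(|W_0|>a_n,|W_u|>a_n)\le K(\rho^u+a_n^{-s})/n .
\]
Use this for $u\le r$, and use the mixing bound $F(a_n)^2+K\rho^u$ for $u>r$. We obtain $\E U_n^2\le K$, and hence $\P(U_n\ge1)\ge c$.

Condition on the event that $t$ is the first time counted by $U_n$. Condition also on $X_0$ and on all $G_u$ except $G_{t+1},\dots,G_{t+N+1}$. These excepted variables remain independent and standard normal. For any $z\in\R$, $P=\sum_{u=1}^nq(X_u)-z$ is a polynomial in them of bounded degree.

Let $1\le u\le N$. Setting $G_{t+u+1}=\dots=G_{t+N+1}=0$ makes $X_{t+u+1}=\dots=X_{t+N+1}=0$, and it makes all later terms constant. So the monomials of $P$ whose last variable belongs to $G_{t+u}$ are exactly those of $q(X_{t+u})$. By \eqref{eq:obs}, $[P]\ge c|W_t|>ca_n$. Lemma \ref{lem:poly} now gives, for large $n$,
\[
\inf_{z\in\R}\P\Big(\Big|\sum_{u=1}^nq(X_u)-z\Big|\ge ca_n\Big)\ge c .
\]
Hence no limit is a point mass, and (a) is proved.

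\emph{Step 5: proof of (b).} The limit laws form a compact set of non-degenerate $\kappa$-stable laws, which are strictly stable if $\kappa\ne1$. Their scale parameters therefore lie in a compact subset of $(0,\infty)$, and their location parameters are bounded. For each $n$, choose a limit law nearest to that of $S_n$ in the L\'evy metric. Absorb its scale and location into $a_n^*$ and $b_n^*$, and let $\chi_n$ be its skewness. Continuity of stable distribution functions gives the uniform approximation.

If $q\ge0$, each $\mu_J$ is carried by the positive orthant. So $\Psi_J/J$ and its limit $\Psi$ are totally skewed to the right. If the tail measure is symmetric, then so is $\mu_J$, and $\Psi$ is real. By Proposition \ref{prop:tailm}(c), this is the case when $\alpha(q)<\beta(q)$.
\end{proof}

The theorem of PW now follows without its variance condition. This settles the verification that PW left open for their Similarity and ID BEKK-ARCH examples.

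\begin{cor}
Suppose that $(X_t)$ is VSRV with indices $\alpha_1,\dots,\alpha_d$ in the sense of PW, Definition 3.1, and that $\alpha_{i,j}\notin\{1,2\}$ for all $i,j$. Then
\[
\Big(n^{1-1/(\alpha_{i,j}\wedge2)}\big(\Gamma_{n,ij}-\E[X_{0,i}X_{0,j}]\mathbf 1_{\alpha_{i,j}>1}\big)\Big)_{i\le j}
\]
converges in distribution to a vector with $(\alpha_{i,j}\wedge2)$-stable marginals. The $(i,j)$ marginal is zero whenever $\alpha_{i,j}<\kappa_{ij}\wedge2$.
\end{cor}

\begin{proof}
If $\alpha_{i,j}<\kappa_{ij}\wedge2$, then $a_n=o(n^{1/\alpha_{i,j}})$, and the entry tends to zero by Theorem \ref{thm:main}(a). If $\alpha_{i,j}>2$, then $\kappa_{ij}>2$ and $a_n\sim c\sqrt n$. For the remaining entries $\kappa_{ij}=\alpha_{i,j}<2$, and the Pareto marginal tails give $\P(|X_{0,i}X_{0,j}|>t)\le Kt^{-\alpha_{i,j}}$.

When $\kappa<2$, Steps 1--3 above use only that $a_n=n^{1/\kappa+o(1)}$ and $nF(a_n)\le K$. They therefore apply with $a_n=n^{1/\alpha_{i,j}}$. The VSRV property says that $(\sgn(X_{t,i})|X_{t,i}|^{\alpha_i})_{i\le d}$ has a tail process. Its finite-dimensional distributions are then regularly varying (Basrak and Segers, 2009, Theorem 2.1). By continuous mapping, the measures \eqref{eq:muJ} converge.
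\end{proof}

\section{The Diagonal BEKK-ARCH process}\label{sec:diag}

We return to Example \ref{ex:diag}. Put $\epsilon_{ij}=1$ if $\beta_{ij}=\alpha_i\wedge\alpha_j$, and $\epsilon_{ij}=0$ otherwise. Define
\[
a_{n,ij}=\begin{cases}
\big(n(\log n)^{\epsilon_{ij}}\big)^{1/\kappa_{ij}},&\kappa_{ij}<2,\\
\big(n(\log n)^{1+\epsilon_{ij}}\big)^{1/2},&\kappa_{ij}=2,\\
n^{1/2},&\kappa_{ij}>2,
\end{cases}
\]
and let $b_{n,ij}$ be the corresponding centering from Section \ref{sec:cov}.

\begin{thm}\label{thm:diag}
For the Diagonal BEKK-ARCH process of Example \ref{ex:diag}, the following hold for all $i,j$.

\emph{(a)} $\P(|X_{0,i}X_{0,j}|>t)\sim c_{ij}\,t^{-\kappa_{ij}}(\log t)^{\epsilon_{ij}}$ for some $c_{ij}>0$.

\emph{(b)} The variable $n(\Gamma_{n,ij}-b_{n,ij})/a_{n,ij}$ converges in distribution to a non-degenerate $(\kappa_{ij}\wedge2)$-stable law. The limit is symmetric if $\alpha_i\wedge\alpha_j\le\beta_{ij}$.

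\emph{(c)} If $\epsilon_{ij}=0$ and $\kappa_{ij}\ne2$ for all pairs, which excludes a Lebesgue null set of matrices $A$, then the convergence in \emph{(b)} is joint.
\end{thm}

\begin{proof}
For the pair $(i,j)$ we have $W_t=(X_{t,i}X_{t,j},X_{t,i},X_{t,j})$, with the repeated coordinate omitted if $i=j$. We show that
\begin{equation}\label{eq:goal}
t^{\kappa_{ij}}(\log t)^{-\epsilon_{ij}}\,\P(W/t\in\cdot)
\end{equation}
converges to a non-zero measure, which is symmetric if $\epsilon_{ij}=1$. We also show that the pairs with $\epsilon_{ij}=0$ have a unique joint tail measure under the normalizations $n^{1/\kappa_{ij}}$. The theorem then follows from Breiman's lemma, Theorem \ref{thm:main} and Step 5 of its proof. When $\kappa_{ij}=2$, Breiman's lemma gives $\P(|D|>x)\sim cx^{-2}(\log x)^{\epsilon_{ij}}$, which yields the stated normalization.

By Goldie (1991, Theorem 4.1), $\P(|X_{0,i}|>t)\sim c_it^{-\alpha_i}$ with $c_i>0$. For a given pair, assume $\alpha_i\le\alpha_j$, and write $\kappa=\kappa_{ij}$, $V_t=X_{t,i}X_{t,j}$ and $\Lambda_t=A_{ii}A_{jj}m_t^2$. If $\alpha_i=\alpha_j$, then $\beta_{ij}=\alpha_i/2$. So $\alpha_i<\alpha_j$ in Cases 2 and 3 below.

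\emph{Case 1: $\beta_{ij}<\alpha_i$.} The remainder $V_1-\Lambda_1V_0$ has moments of all orders below $\alpha_i$, and hence one of order greater than $\beta_{ij}$. Form a vector from all the coordinates of $X_t$ and all the products in Case 1. Theorem \ref{thm:damek} in the appendix applies to it. Its joint tail measure, under the normalizations $n^{1/\alpha_i}$ and $n^{1/\beta_{ij}}$, is therefore unique.

The Cram\'er--Lundberg estimate gives $\P(\sup_k|\Lambda_1\cdots\Lambda_k|>t)\ge ct^{-\beta_{ij}}$; see Feller (1971, Chapter XII). By \eqref{eq:lower}, the limit in \eqref{eq:goal} is non-zero.

\emph{Case 2: $\alpha_i<\beta_{ij}$.} Here $\E|\Lambda|^\kappa<1$. Suppose that $\P(|X_{0,i}|>t)/F(t)\to0$ along some sequence. Then there is a non-zero tail measure carried by the first axis. Homogeneity and \eqref{eq:inv} would give $\E|\Lambda|^\kappa=1$, a contradiction. Thus $F(t)\asymp t^{-\kappa}$.

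Let $\nu$ be a joint tail measure of all pairs in Cases 1 and 2. Consider its marginal on the coordinates other than the products in Case 2. Each of these coordinates either occurs in the vector of Case 1, with the same normalization, or vanishes under $\nu$. So this marginal is unique.

Iterate \eqref{eq:inv} $J$ times, after first setting the product coordinates of Case 2 to zero. This changes such a coordinate $z$ of the image by $\Lambda_1\cdots\Lambda_Jz$, and leaves the other coordinates unchanged. For every $\varepsilon>0$,
\[
\E\,\nu\big(|\Lambda_1\cdots\Lambda_Jz|>\varepsilon\big)=(\E|\Lambda|^\kappa)^J\,\nu(|z|>\varepsilon)\to0 .
\]
Testing against bounded Lipschitz functions vanishing near zero, we see that $\nu$ is a limit of images of the unique marginal. So $\nu$ is unique.

\emph{Case 3: $\alpha_i=\beta_{ij}=\kappa$.} We use a truncated form of Goldie's implicit renewal identity. Put $x_t=A_{ii}m_tX_{t-1,i}$ and $y_t=A_{jj}m_tX_{t-1,j}$, so that $\Lambda_1V_0=x_1y_1$. Let $\phi_r^+(v)=(|v|\wedge r)^\kappa$ and $\phi^-_r(v)=\sgn(v)\phi_r^+(v)$. By stationarity,
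\begin{equation}\label{eq:flux}
I^\pm(r):=\E[\phi_r^\pm(V_0)-\phi_r^\pm(\Lambda_1V_0)]=\E[\phi_r^\pm(V_1)-\phi_r^\pm(x_1y_1)].
\end{equation}
We first prove that
\begin{equation}\label{eq:source}
I^+(r)\sim c\log r\quad\text{with }c>0,\qquad I^-(r)=o(\log r).
\end{equation}

We have $V_1=x_1(y_1+Q_{1,j})+Q_{1,i}X_{1,j}$. The last term has a moment of order greater than $\kappa$, and $V_1$ has all moments of order less than $\kappa$. Uniformly in $r$,
\[
|\phi_r^\pm(a+b)-\phi_r^\pm(a)|\le K|b|^\kappa+K|b||a|^{\kappa-1}\mathbf 1_{\kappa>1}.
\]
By H\"older's inequality, dropping $Q_{1,i}X_{1,j}$ changes \eqref{eq:flux} by $O(1)$. Put $\tilde y_t=\sgn(x_t)y_t$ and $g_r^\pm(y)=\E\phi_r^\pm(y+Q_{1,j})-\phi_r^\pm(y)$. Then
\begin{equation}\label{eq:Ig}
I^\pm(r)=\E\big[|x_1|^\kappa g^\pm_{r/|x_1|}(\tilde y_1)\big]+O(1).
\end{equation}
We have $|g_r^\pm|\le2r^\kappa$ and $|g_r^\pm(y)|\le K(1+|y|)^{(\kappa-1)_+}$. Also $g_r^\pm\to g^\pm_\infty$ locally uniformly as $r\to\infty$.

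Let $\pi_r$ be the law of $\tilde y_1$ under the normalized weight $|x_1|^\kappa\mathbf 1_{|x_1|\le r}$. Since $\P(|x_1|>u)\sim c_iu^{-\kappa}$, the total weight is asymptotic to $\kappa c_i\log r$. Let $\P^*$ be the law of $m$ weighted by $|A_{ii}m|^\kappa$. Then $\E^*|A_{jj}m|^\kappa=1$, and so $\E^*|A_{jj}m|^s<1$ for $0<s<\kappa$.

We claim that $\pi_r$ has a bounded $s$th moment for each such $s$. Take $s'=\kappa-1/\log r$. For large $r$, $\E[|A_{ii}m|^{s'}|A_{jj}m|^s]\le\rho$. Apply the inequality $|a+b|^v\le(1+\eta)|a|^v+K_\eta|b|^v$, with $\eta$ small, to both coordinates of the chain started at zero. The moments $\omega_u=\E[|X^0_{u,i}|^{s'}|X^0_{u,j}|^s]$ then satisfy
\[
\omega_u\le\rho\,\omega_{u-1}+K\big(1+\E|X_{0,i}|^{s'}+\E|X_{0,j}|^s\big)\le\rho\,\omega_{u-1}+K\log r ,
\]
with a new $\rho<1$. Here we used that, given the multipliers, the coordinates are centered normal, with variances increasing to the stationary ones. Fatou's lemma gives $\E[|x_1|^{s'}|y_1|^s]\le K\log r$. The claim follows because $|x|^\kappa\le e|x|^{s'}$ for $|x|\le r$.

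Next, $x_2=A_{ii}m_2(x_1+Q_{1,i})$ and $y_2=A_{jj}m_2(y_1+Q_{1,j})$. On the event $|x_1|>|Q_{1,i}|$,
\[
\tilde y_2=\sgn(A_{ii}A_{jj})\,|A_{jj}m_2|\,\big(\tilde y_1+\sgn(x_1)Q_{1,j}\big).
\]
The complement of this event has weight $O(1)$. The weights $|x_2|^\kappa\mathbf 1_{|x_2|\le r}$ and $|A_{ii}m_2|^\kappa|x_1|^\kappa\mathbf 1_{|x_1|\le r}$ differ by $O(1)$ in $L^1$. This follows from the bound on increments of $\phi_r^+$ and the Pareto tail of $x_1$. Hence every limit of $\pi_r$ is invariant for the recursion
\[
y\mapsto\sgn(A_{ii}A_{jj})\,|A_{jj}m|\,(y+Q_{1,j}),\qquad m\sim\P^* .
\]
This recursion is contractive. Its unique invariant law $\pi$ is a mixture of centered normal laws, and $\pi_r\to\pi$.

For any fixed $b$, the region $|x_1|>r/b$ contributes $O(1)$ to \eqref{eq:Ig}. The moment bound with $(\kappa-1)_+<s<\kappa$ gives uniform integrability. Therefore $I^\pm(r)/\log r\to\kappa c_i\int g_\infty^\pm\,d\pi$. The integral of $g_\infty^-$ is zero by symmetry. The integral of $g_\infty^+$ is positive, because adding $Q_{1,j}$ increases the variance of each normal component. This proves \eqref{eq:source}.

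By Theorem \ref{thm:rv}, $\ell(u)=u^\kappa\P(|V|>u)$ is slowly varying. Since $\E|\Lambda|^\kappa=1$, the first expression in \eqref{eq:flux} and Potter's bounds give
\[
I^+(r)=\kappa\,\E\Big[|\Lambda|^\kappa\int_{r/|\Lambda|}^r\ell(u)\frac{du}u\Big]\sim\kappa\,\E[|\Lambda|^\kappa\log|\Lambda|]\,\ell(r).
\]
The last expectation is positive by convexity, so $\ell(r)\sim c\log r$. Thus $X_{0,i}$ and $X_{0,j}$ have lighter tails than $V_0$, and every tail measure is carried by the first axis. Let $p_+$ and $p_-$, with sum one, be its relative weights on the two half-axes. If $\Lambda<0$, then \eqref{eq:inv} gives $p_+=p_-$. If $\Lambda>0$, the last computation applied to $\phi_r^-$ gives $I^-(r)/I^+(r)\to p_+-p_-$ along the defining sequence. By \eqref{eq:source}, again $p_+=p_-$. So \eqref{eq:goal} converges to a non-zero symmetric measure.
\end{proof}

\begin{example}[\textbf{Diagonal BEKK-ARCH}, continued]
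Let $d=2$, $A_{11}=1$ and $0<|A_{22}|<1$. Then $\alpha_1=2$ and $\alpha_{1,2}=2\alpha_2/(2+\alpha_2)\in(1,2)$. PW multiply the centered entry $\Gamma_{n,12}$ by $n^{1-1/\alpha_{1,2}}$, and the limit is zero. Since $\E m^4=3$, Theorem \ref{thm:diag} gives three regimes.
\begin{itemize}
\item If $|A_{22}|<3^{-1/2}$, the limit is normal, at the rate $(n/\log n)^{1/2}$.
\item If $|A_{22}|=3^{-1/2}$, the limit is normal, at the rate $n^{1/2}/\log n$.
\item If $|A_{22}|>3^{-1/2}$, the limit is $\beta_{12}$-stable, at the rate $n^{1-1/\beta_{12}}$, where $\alpha_{1,2}<\beta_{12}<2$. $\square$
\end{itemize}
\end{example}

\section{Concluding remarks}\label{sec:concl}

Under the Lyapunov condition alone, we have obtained the exact rate of every entry of the sample covariance matrix, together with a non-degenerate normal or stable approximation. For the Diagonal BEKK-ARCH process, every entry converges at an explicit rate.

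The natural remaining conjecture is that the whole normalized matrix converges, without passing to subsequences, for all $A_1,\dots,A_l$. We have not proved this. For a single entry, what is missing is the convergence of the skewness $\chi_n$ when $i\ne j$, $\beta_{ij}\le\alpha_i\wedge\alpha_j$ and $\beta_{ij}<2$.

To see what this involves, let $Y_t$ and $Y_t'$ be coordinates of two independent BEKK-ARCH processes with the same tail index, less than four. After stacking and a linear change of variables, $Y_t^2-Y_t'^2$ is a product of two coordinates of one BEKK-ARCH process. Its skewness converges exactly when the ratio of the norming constants $a_n^*$ of $Y_t^2$ and $Y_t'^2$ converges in $[0,\infty]$. The conjecture therefore requires a comparison of the slowly varying factors of two arbitrary models with the same index. Theorem \ref{thm:rv} gives the existence of these factors, but not their form.

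\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011). Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields} 150, 337--372.
\item Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119, 1055--1080.
\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge University Press.
\item Buraczewski, D., Damek, E. and Guivarc'h, Y. (2010). Convergence to stable laws for a class of multidimensional stochastic recursions. \emph{Probab. Theory Related Fields} 148, 333--402.
\item Damek, E. (2021). Stochastic recurrence equation with diagonal matrices. arXiv:2106.11243.
\item Damek, E. and Mentemeier, S. (2025). Hidden regular variation for stochastic recursions with diagonal matrices. arXiv:2510.23130.
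\item Damek, E., Mentemeier, S., Mirek, M. and Zienkiewicz, J. (2013). Convergence to stable laws for multidimensional stochastic recursions: the case of regular matrices. \emph{Potential Anal.} 38, 683--697.
\item Damek, E. and Zienkiewicz, J. (2018). Affine stochastic equation with triangular matrices. \emph{J. Difference Equ. Appl.} 24, 520--542.
\item Davis, R.A. and Mikosch, T. (1998). The sample autocorrelations of heavy-tailed processes with applications to ARCH. \emph{Ann. Statist.} 26, 2049--2080.
\item Engle, R.F. and Kroner, K.F. (1995). Multivariate simultaneous generalized ARCH. \emph{Econometric Theory} 11, 122--150.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed. Wiley.
\item Feng, D.-J. (2009). Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \emph{Israel J. Math.} 170, 355--394.
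\item Gao, Z., Guivarc'h, Y. and Le Page, E. (2015). Stable laws and spectral gap properties for affine random walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 319--348.
\item Goldie, C.M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1, 126--166.
\item Gordin, M.I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10, 1174--1176.
\item Jakubowski, A. (1993). Minimal conditions in $p$-stable limit theorems. \emph{Stochastic Process. Appl.} 44, 291--327.
\item Matsui, M. and Pedersen, R.S. (2022). Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach. \emph{Econometric Theory} 38, 1--34.
\item Mentemeier, S. and Wintenberger, O. (2022). Asymptotic independence ex machina: extreme value theory for the diagonal SRE model. \emph{J. Time Series Anal.} 43, 750--780.
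\item Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for dependent regularly varying sequences. \emph{Probab. Theory Related Fields} 156, 851--887.
\item Pedersen, R.S. and Rahbek, A. (2014). Multivariate variance targeting in the BEKK-GARCH model. \emph{Econom. J.} 17, 24--55.
\item Pedersen, R.S. and Wintenberger, O. (2018). On the tail behavior of a class of multivariate conditionally heteroskedastic processes. \emph{Extremes} 21, 261--284. Numbering refers to arXiv:1701.05091.
\item Tikhomirov, A.N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.
\end{list}

\appendix
\section{Appendix: regular variation for diagonal equations}

The following result is used only in Section \ref{sec:diag}.

\begin{thm}[Damek, 2021, Section 2]\label{thm:damek}
Suppose that a random vector $\mathbf V$ in $\R^k$ has the same law as $\mathbf A\mathbf V+\mathbf B$, where $\mathbf A=\mathrm{diag}(\mathbf A_1,\dots,\mathbf A_k)$ is independent of $\mathbf V$. The vector $\mathbf B$ may depend on both. Suppose that, for each $e\le k$, the law of $\log|\mathbf A_e|$ given $\mathbf A_e\ne0$ is non-arithmetic, and that for some $s_e,\sigma>0$,
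\[
\E|\mathbf A_e|^{s_e}=1,\qquad \E\big[|\mathbf A_e|^{s_e}\log^+|\mathbf A_e|\big]<\infty,\qquad \E|\mathbf B_e|^{s_e+\sigma}<\infty .
\]
Then there is a Radon measure $\nu$ on $\R^k\setminus\{0\}$, possibly zero, such that
\[
t\,\E f\big((t^{-1/s_e}\mathbf V_e)_{e\le k}\big)\to\int f\,d\nu,\qquad t\to\infty,
\]
for every bounded continuous function $f$ vanishing near the origin.
\end{thm}

\end{document}
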